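\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\h}{\check{\mathrm{H}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hz}{\mathrm{h}_0}
\newcommand{\ul}{\underline}
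\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\M}{\mathcal{M}}

\title{Transgression for Non-Abelian Gerbes\\ with Non-Compact Structure 2-Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolaus and Waldorf transgress the degree one non-abelian cohomology of a manifold to its free loop space, for Lie 2-groups whose group $G$ of isomorphism classes is compact and connected. We construct a transgression map for every smoothly separable Lie 2-group with finite-dimensional homotopy groups. No compactness, connectedness, centrality or adjustment is required. The structure groups on the loop space are abelian extensions of the twisted loop groups of $G$. For central Lie 2-groups and $G$ with finitely many components, we then determine when central extensions suffice, as they do in the compact case: this happens if and only if the level of the 2-group is a Chern--Weil class of $G$. The criterion fails for a five-dimensional crossed module with $G=\U\times\SL$.

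\medskip\noindent
{\footnotesize\textbf{Keywords}: non-abelian gerbe, Lie 2-group, transgression, loop group extension\\
\textbf{MSC 2020}: Primary 55R65, Secondary 18G50, 22E67, 53C08}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a strict Lie 2-group. The non-abelian cohomology set $\h^1(M,\Gamma)$ of a smooth manifold $M$ classifies $\Gamma$-bundle gerbes over $M$ \cite{NW13a}. We write $G=\ul\pi_0\Gamma$ for the group of isomorphism classes of objects, and $A=\ul\pi_1\Gamma$ for the automorphism group of the unit. The group $A$ is abelian and carries an action of $G$. If $\Gamma$ is smoothly separable, both are Lie groups, and we have a fibre sequence
\[
\mathcal BA\stackrel{i}{\longrightarrow}\Gamma\longrightarrow G_{dis}.
\]
For each of the outer terms there is a classical passage to the free loop space $LM=C^\infty(S^1,M)$. An abelian gerbe transgresses to a principal $A$-bundle over $LM$, which gives a map $\tau\colon\h^1(M,\mathcal BA)\to\h^1_{cl}(LM,A)$ \cite{Bry93}. A principal $G$-bundle can be looped. A transgression for $\Gamma$ has to combine these two operations.

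Schreiber and Waldorf treated the based loop space, using parallel transport \cite{SW}. For the free loop space, Nikolaus and Waldorf constructed a Fr\'echet Lie group $L\Gamma$ and a map $\h^1(M,\Gamma)\to\h^1_{cl}(LM,L\Gamma)$, natural in $M$ and in $\Gamma$ \cite[Theorem B]{NW13b}. They assume that $G$ is compact and connected, and their construction uses that $G$ acts trivially on $A$. Waldorf recently obtained a functorial version for gerbes with connection \cite[Section 6.3]{Wal26}. There, $G$ is still connected and acts trivially, and compactness is replaced by the choice of an \emph{adjustment} of $\Gamma$ in the sense of \cite{RSW,TD}. Adjustments need not exist \cite{LW}. In both constructions $L\Gamma$ is a central extension of $LG$ by $A$.

In this paper we remove all of these assumptions, and we show that the structure group then has to change. Let $G_0$ be the identity component of $G$. We call $\Gamma$ \emph{locally central} if $G_0$ acts trivially on $A$; this is automatic if $A$ is compact or discrete. We call $\Gamma$ \emph{tame} if every component of $A$ contains a point fixed by $G_0$; this holds if $\Gamma$ is locally central or if $A$ has finitely many components. Let $c\in G$ run through representatives of the conjugacy classes of $\pi_0(G)$, including $c=1$, and let $L_cG$ be the $c$-twisted loop group.

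\begin{maintheorem}\label{thA}
Let $\Gamma$ be a smoothly separable Lie 2-group with $G$ and $A$ finite-dimensional. There are extensions of Fr\'echet Lie groups
\[
1\to N_c\to L_c\Gamma\to L_cG\to 1
\]
with $N_c$ abelian and, for the Lie groupoid $L\Gamma:=\coprod_c\mathcal BL_c\Gamma$, a transgression map
\[
\mathscr T\colon\h^1(M,\Gamma)\to\h^0(LM,L\Gamma)
\]
with the following properties.
\begin{enumerate}[(i)]
\item It is contravariant in $M$, and it lifts the looping of the underlying $G$-bundle.
\item For $\Gamma=\mathcal BA$ we have $L_1\Gamma=A$ and $\mathscr T=\tau$. For $\Gamma=G_{dis}$ we have $L_c\Gamma=L_cG$, and $\mathscr T$ is the looping of bundles.
\item If $\Gamma$ is tame, there is an epimorphism $N_1\to A$ whose kernel is a Fr\'echet space. It identifies $\h^1_{cl}(LM,N_1)$ with $\h^1_{cl}(LM,A)$, and $\mathscr T\circ i_*$ is $\tau$ followed by extension along $N_1\subset L_1\Gamma$.
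\item It is covariant in $\Gamma$ on the category of locally central Lie 2-groups, and on the category of tame Lie 2-groups with $G$ connected. In both cases weak homomorphisms are allowed.
\end{enumerate}
\end{maintheorem}

Here $\h^0(LM,L\Gamma)$ is the set of isomorphism classes of principal $L\Gamma$-bundles. For connected $G$ it equals $\h^1_{cl}(LM,L_1\Gamma)$. If $\Gamma$ is locally central, then $N_1=A\times L\Hom(\fg,\fa)$, where $\fg$ and $\fa$ are the Lie algebras of $G$ and $A$.

Theorem~\ref{thA} is proved as Theorem~\ref{th:trans}. We put connective structures on gerbes along the circle, in the manner of \cite{BM,ACJ}, but treat the $\fg$-valued connection form as a variable on which everything depends affinely. The linear part of this dependence replaces the adjustment. It becomes a coordinate of the structure group, and so there is no obstruction to its existence. Extending a gauge group by functions on the space of connections is an idea of Faddeev and Mickelsson \cite{Fad,Mic}. Twisted sectors are familiar from transgression for finite groupoids \cite{Wil,NY}.

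One would prefer to keep the original form of the theorem, with $A$ in place of $N_c$. Suppose that $G$ acts trivially on $A$. By a \emph{central transgression} we mean a map, natural in $M$, with values in bundles for \emph{some} central extensions of the groups $L_cG$ by $A$, which lifts the looping and extends $\tau$ (Definition~\ref{def:central}). The 2-group has a \emph{level} $\ell_\fa\in\HH^4(BG,\fa)$.

\begin{maintheorem}\label{thB}
Let $\Gamma$ be as in Theorem~\ref{thA}. Suppose that $G$ has finitely many components and acts trivially on $A$. Then $\Gamma$ admits a central transgression if and only if its level lies in the image of the Chern--Weil homomorphism
\[
(S^2\fg^*)^G\otimes\fa\to\HH^4(BG,\fa).
\]
In this case the central transgression can be chosen so that it corresponds to $\mathscr T$ under a natural bijection of the target sets.
\end{maintheorem}

In other words, the level defines an invariant form on the Lie algebra of a maximal compact subgroup, and this form has to extend to an invariant form on $\fg$. For compact $G$ the condition is empty. It fails for a crossed module with $G=\U\times\SL$ and $A=\U$. So the theorem of Nikolaus and Waldorf, in its original form, does not extend to connected reductive groups. On the other hand, the condition can hold when there is no adjustment.

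Theorem~\ref{thB} is proved in Section~\ref{sec:central}. For sufficiency we use the argument by which Brylinski and McLaughlin produce loop group extensions from Deligne classes \cite{BML,Bry00}; see \cite{NeWo} for a Lie-theoretic approach to such extensions. For necessity we test an arbitrary central transgression on 4-manifolds, and then extract an invariant form from an arbitrary central extension of $L\fg$. The latter computation is in the spirit of \cite[Section 4.2]{PS} and \cite{NeWa}.

The examples are given in Section~\ref{sec:ex}. There we also show that tameness cannot be dropped from (iii), and that covariance cannot in general be implemented by homomorphisms of central extensions. We do not treat infinite-dimensional $G$ or $A$. For compact connected $G$ our proofs are independent of \cite{NW13b}, and we do not compare the two transgression maps on the level of cocycles.

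\section{Non-Abelian Gerbes and Stacks}\label{sec:stacks}

We present $\Gamma$ by a crossed module $t\colon H\to D$ of locally convex Lie groups, with action $\triangleright$ of $D$ on $H$. Thus $A=\ker t$ and $G=D/t(H)$. We write $u\mapsto\bar u$ for the projection $D\to G$. Smooth separability means that $A$, $t(H)$ and $G$ are Lie groups such that $H\to t(H)$ and $D\to G$ are smooth principal bundles; see \cite[Section 3]{NW13b} and \cite[Section 2.1]{Wal26}. Then the sequences
\[
1\to\ul A\to\ul H\to\ul D\to\ul G\to1
\qquad\text{and}\qquad
0\to\fa\to\fh\stackrel{t_*}{\to}\fd\to\fg\to0
\]
are exact, where underlining denotes sheaves of smooth maps. The second sequence has continuous linear splittings. From now on all Lie 2-groups are smoothly separable, with $G$ and $A$ finite-dimensional and second countable. The manifold $M$ is finite-dimensional. We write $A_0$ for the identity component of $A$, and $\Lambda\subset\fa$ for the kernel of $\exp\colon\fa\to A_0$.

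We work on the site $\mathsf S$ of metrizable manifolds modelled on nuclear Fr\'echet spaces, with open covers. It contains $M$ and $LM$, and its objects have smooth partitions of unity \cite[Sections 16 and 27]{KM}. A \emph{stack} is a sheaf of homotopy types on $\mathsf S$; only truncated ones occur. We use homotopy sheaves $\pi_n$, their long exact sequences, Postnikov truncations $\tau_{\le n}$ and Eilenberg--MacLane stacks $K(-,n)$ as in \cite[Sections 6.5 and 7.2]{Lur}. The set of isomorphism classes in $\mathcal X(S)$ is denoted by $\hz\mathcal X(S)$.

A morphism $\mathcal X\to\mathcal Y$ is a \emph{relative gerbe} with abelian band $\mathcal V$ if its homotopy fibre over each $y\in\mathcal Y(S)$ is a gerbe over $S$ with band $\mathcal V_y$. We call it \emph{fine} if each $\mathcal V_y$ is a module over the sheaf of smooth functions.

\begin{lemma}\label{lem:fine}
A fine relative gerbe induces bijections $\hz\mathcal X(S)\to\hz\mathcal Y(S)$.
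\end{lemma}
\begin{proof}
Partitions of unity give $\HH^2(S,\mathcal V_y)=\HH^1(S,\mathcal V_y)=0$. So the fibre over $y$ has a global object, unique up to isomorphism.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $1\to\ul N\to\mathcal F\to\ul K\to1$ be an exact sequence of sheaves of groups, with $N$ and $K$ Lie groups in $\mathsf S$. Then $\mathcal F$ is represented by a Lie group in $\mathsf S$ that is a principal $N$-bundle over $K$.
\end{lemma}
\begin{proof}
The identity map of $K$ lifts to $\mathcal F$ over an open cover of $K$. The lifts differ by a smooth $N$-valued cocycle, and the corresponding principal bundle represents $\mathcal F$. Its group operations are smooth by the Yoneda lemma.
\end{proof}

We need two standard operations. First, given a relative gerbe $\mathcal X\to\mathcal Y$ and a morphism of bands $\mathcal V\to\mathcal W$, extension of the band gives a factorization $\mathcal X\to\mathcal X'\to\mathcal Y$ in which $\mathcal X'\to\mathcal Y$ has band $\mathcal W$ \cite[Chapter IV]{Gir}. Second, let $\mathcal Y$ be 2-truncated, and let $\mathcal R\subset\pi_2\mathcal Y$ be a system of subgroups preserved by all 1-morphisms. Dividing the sets of 2-morphisms by $\mathcal R$ and sheafifying gives a stack $\mathcal Y/\mathcal R$. It has the same $\pi_0$ and $\pi_1$ as $\mathcal Y$, and its $\pi_2$ is $\pi_2\mathcal Y/\mathcal R$.

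A sheaf of crossed modules $\mathcal C$ defines a presheaf of 2-groupoids with one object. Its sheafification $\B\mathcal C$ is the stack of $\mathcal C$-gerbes. For $\Gamma$ we obtain the stack $\B\Gamma$ of $\Gamma$-bundle gerbes, with $\hz\B\Gamma(M)=\h^1(M,\Gamma)$ \cite{NW13a}. Its 1-truncation is the stack $\B G$ of principal $G$-bundles. Let $E$ be a $G$-bundle over $X$, and let $\ul A_E$ be the sheaf of sections of $E\times_GA$. Lifts of $E$ to $\B\Gamma$ are obstructed by a natural class in $\HH^3(X,\ul A_E)$. Once a lift is chosen, the stack of all lifts is the stack of $\ul A_E$-gerbes \cite{Br90,Br94}. For trivial action, \cite[Theorem A]{NW13b} is a geometric form of this statement.

Let $S^1=\R/\Z$, and let $p\colon S\times S^1\to S$ be the projection. By proper base change,
\begin{equation}\label{eq:vanish}
R^qp_*\mathcal F=0\qquad\text{for every abelian sheaf $\mathcal F$ and all $q\ge2$.}
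\end{equation}
If $\mathcal F$ is a module over smooth functions, then also $R^1p_*\mathcal F=0$. We define stacks
\[
\M_\Gamma(S):=\B\Gamma(S\times S^1)\qquad\text{and}\qquad\M_G(S):=\B G(S\times S^1).
\]
For $c\in G$, let $E_c$ be the flat $G$-bundle over $S^1$ with monodromy $c$. For a $G$-manifold $F$, the sections of the associated bundle form the space
\[
L_cF=\{f\in C^\infty(\R,F)\mid f(x+1)=c\cdot f(x)\}.
\]
In particular, $L_cG$ is the gauge group of $E_c$. Bundles over $S^1$ are classified by the conjugacy classes of $\pi_0(G)$. By parallel transport, a bundle over $S\times S^1$ is locally in $S$ a pullback from $S^1$. Hence $\M_G=\coprod_c\B L_cG$, where $c$ runs through the chosen representatives. The \emph{looping} of a bundle $E$ over $M$ is the object $\ev^*E\in\M_G(LM)$, where $\ev\colon LM\times S^1\to M$ is the evaluation.

\begin{proposition}\label{prop:MGamma}
The map $\M_\Gamma\to\M_G$ is bijective on $\pi_0$, and each $E_c$ lifts to a $\Gamma$-gerbe over $S^1$. At such a lift we have $\pi_2\M_\Gamma=\ul{L_cA}$ and an exact sequence
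\[
1\to\pi_0(A)/(c-1)\pi_0(A)\to\pi_1\M_\Gamma\to\ul{L_cG}\to1.
\]
\end{proposition}
\begin{proof}
A lift exists because $\HH^3(S^1,\ul A_{E_c})=0$. The homotopy sheaves $\pi_0,\pi_1,\pi_2$ of the fibre over $E_c$ are the sheaves $R^qp_*\ul A_{E_c}$ for $q=2,1,0$. The first vanishes by \eqref{eq:vanish}, and the last is $\ul{L_cA}$. The exponential sequence and \eqref{eq:vanish} give $R^1p_*(\ul{A_0})_{E_c}=0$. So the middle one is the constant sheaf $\HH^1(S^1,\pi_0(A)_{E_c})=\pi_0(A)/(c-1)\pi_0(A)$. Now apply the long exact sequence.
\end{proof}

\section{Connective Structures along the Circle}\label{sec:conn}

In this section $U$ is an open subset of some $S\times S^1$, and a prime denotes the derivative along $S^1$. For smooth maps $u\colon U\to D$, $h\colon U\to H$ and $B\colon U\to\fd$ we put
\[
u*B:=\Ad_uB-u'u^{-1}\qquad\text{and}\qquad\nabla_Bh:=h'h^{-1}+(B\triangleright h)h^{-1}.
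\]
The same formula defines $g*X$ for maps $g\colon U\to G$ and $X\colon U\to\fg$. Both expressions are pointwise affine in $B$, and $*$ is a left action. Differentiating the axioms of a crossed module gives, for $b\colon U\to\fh$,
\begin{align}
\nabla_B(h_1h_2)&=\nabla_Bh_1+\Ad_{h_1}\nabla_Bh_2,\label{n1}\\
t_*\nabla_Bh&=B-t(h)*B,\label{n2}\\
\nabla_{u*B}(u\triangleright h)&=u\triangleright\nabla_Bh,\label{n3}\\
\nabla_{B+t_*b}h&=\nabla_Bh+b-\Ad_hb.\label{n4}
\end{align}

For a locally convex space $\mathfrak m$, let $\mathrm{Aff}(\fg,\mathfrak m)=\mathfrak m\oplus\Hom(\fg,\mathfrak m)$ be the space of affine maps. The group $C^\infty(U,D)$ acts on smooth maps $\Phi\colon U\to\mathrm{Aff}(\fg,\fh)$ and $\sigma\colon U\to\mathrm{Aff}(\fg,\fd)$ by
\[
(u\cdot\Phi)(X):=u\triangleright\Phi(\bar u^{-1}*X)\qquad\text{and}\qquad(u\cdot\sigma)(X):=u*\sigma(\bar u^{-1}*X).
\]
The first action is linear. The pairs $(\Phi,u)$ form the semidirect product group, which acts on the maps $\sigma$ by $\sigma\mapsto u\cdot\sigma+t_*\Phi$. We fix a linear section $s\colon\fg\to\fd$ and let $\mathcal D(U)$ be its stabilizer:
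\[
\mathcal D(U):=\{(\Phi,u)\mid t_*\Phi=s-u\cdot s\}.
\]
It acts on $C^\infty(U,H)$ through $u$. For $h\colon U\to H$ we define
\[
\partial h:=(\Phi_h,t(h)),\qquad\Phi_h(X):=\nabla_{s(X)}h.
\]

\begin{lemma}\label{lem:xmod}
The map $\partial\colon\ul H\to\mathcal D$ is a sheaf of crossed modules $\mathcal C$, which up to isomorphism does not depend on $s$. The projection $\mathcal D\to\ul D$ is surjective. Its kernel is the sheaf $\mathcal V$ of smooth maps to $\mathrm{Aff}(\fg,\fa)$.
\end{lemma}
\begin{proof}
We have $\partial h\in\mathcal D(U)$ by \eqref{n2}, and $\partial$ is a homomorphism by \eqref{n1}. The Peiffer identity is that of $\Gamma$. For equivariance, let $(\Phi,u)\in\mathcal D(U)$ and $k:=u\triangleright h$. Then
\[
(\Phi,u)\,\partial h\,(\Phi,u)^{-1}=(\Phi+u\cdot\Phi_h-\Ad_k\Phi,\;t(k)).
\]
By \eqref{n3} and \eqref{n4},
\[
(u\cdot\Phi_h)(X)=\nabla_{(u\cdot s)(X)}k=\nabla_{s(X)-t_*\Phi(X)}k=\Phi_k(X)-\Phi(X)+\Ad_k\Phi(X).
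\]
So the conjugate equals $\partial k$. Any other section has the form $s+t_*r$ with $r\in\Hom(\fg,\fh)$. By \eqref{n4}, conjugation with $(r,1)$ is an isomorphism between the two crossed modules. Finally, $s-u\cdot s$ takes values in $t_*\fh$, so a continuous linear section of $\fh\to t_*\fh$ provides a lift of $u$. The kernel is given by $t_*\Phi=0$.
\end{proof}

The conjugation action of $\mathcal D$ on $\mathcal V$ is linear over smooth functions, and it factors through $\ul G$. The map $\partial$ restricts to a $\ul G$-equivariant homomorphism
\begin{equation}\label{eq:partial}
\partial\colon\ul A\to\mathcal V,\qquad\partial\alpha=(\alpha'\alpha^{-1},\,\nu\circ\alpha).
\end{equation}
Here $\nu\colon A\to\Hom(\fg,\fa)$ is the Lie group homomorphism $\nu(a)(X)=(X\triangleright a)a^{-1}$. Its kernel is the fixed group $A^{G_0}$. Thus $\Gamma$ is locally central if and only if $\nu=0$, and tame if and only if $\nu(A)=\nu(A_0)$. Since $\nu(A_0)$ is a linear subspace, $\Gamma$ is tame whenever $\pi_0(A)$ is finite.

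We regard \eqref{eq:partial} as a complex $\mathcal K$ in degrees $0$ and $1$. Twisting with a $G$-bundle $E$ over $S\times S^1$ gives a complex $\mathcal K_E=[\ul A_E\to\mathcal V_E]$. We put $\M^\nabla_\Gamma(S):=\B\mathcal C(S\times S^1)$. A lift of a $\Gamma$-gerbe to $\M^\nabla_\Gamma$ is called a \emph{connective structure}.

\begin{proposition}\label{prop:conn}
\begin{enumerate}[(a)]
\item The map $\M^\nabla_\Gamma\to\M_\Gamma$ is a fine relative gerbe. Its band at a gerbe with underlying bundle $E$ is $p_*\mathcal V_E$. The connecting homomorphism $\pi_2\M_\Gamma=p_*\ul A_E\to p_*\mathcal V_E$ is $\partial$, up to sign.
\item At any object over $E$, the sheaf $\pi_1$ of the fibre of $\M^\nabla_\Gamma\to\M_G$ is $R^1p_*\mathcal K_E$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The homomorphism from $\mathcal C$ to $\Gamma$ is the identity on $\ul H$ and is surjective on $\mathcal D$. So its homotopy kernel is the sheaf of groups $\mathcal V$. The connective structures on a given $\Gamma$-gerbe therefore form a gerbe over $S\times S^1$ with band $\mathcal V_E$. As $R^1p_*\mathcal V_E=R^2p_*\mathcal V_E=0$, its direct image is a gerbe with band $p_*\mathcal V_E$. A 2-automorphism $\alpha$ in $\M_\Gamma$ lifts to a 2-morphism between the identity and $\partial\alpha$. This identifies the connecting homomorphism.

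(b) Locally, every element of $\mathcal D$ that projects to $1\in\ul G$ lies in $\mathcal V\cdot\partial\ul H$. Moreover, $\partial^{-1}\mathcal V=\ul A$. So the inclusion of $\mathcal K$ into the kernel of $\mathcal C\to\ul G$ is an equivalence. Since $\ul A$ is central in $\ul H$ and $\mathcal V$ acts trivially on $\ul H$, one can multiply $\mathcal C$-cocycles over $E$ by $\mathcal K_E$-cocycles. After the choice of one lift, this identifies the stack of lifts of $E$ with the stack of $\mathcal K_E$-gerbes. Now take direct images along $p$.
\end{proof}

\section{Transgression}\label{sec:trans}

\subsection{The Loop Groupoid of a Lie 2-Group}

Let $c\in G$. The global sections of $\mathcal K_{E_c}$ over $S^1$ form the complex
\[
\partial\colon L_cA\to V_c:=L_c\fa\oplus L_c\Hom(\fg,\fa).
\]
The image of $\partial$ need not be closed, and we have to allow for this in order to obtain Hausdorff groups. Let $Z_c$ be the largest linear subspace contained in the closure of $\partial(L_cA)$. We put
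\[
W_c:=V_c/Z_c\qquad\text{and}\qquad R_c:=\partial^{-1}(Z_c)\subset L_cA.
\]
For $\lambda\in\Lambda$ we write $\gamma_\lambda$ for the loop $x\mapsto\exp(x\lambda)$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}[(a)]
\item The subspace $Z_c$ is closed, complemented and $L_cG$-invariant. The subgroup $R_c$ is open, and the image $\Pi_c$ of $L_cA$ in $W_c$ is discrete.
\item If $\Gamma$ is tame and $c$ acts trivially on $A$, then $Z_c=\partial(\exp L\fa)$ and $R_c=A\cdot\exp L\fa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The identity component of $L_cA$ is $\exp L_c\fa$. Its image $I$ under $\partial$ is the image of the linear map $\xi\mapsto(\xi',\nu_*\xi)$. The operator $\xi\mapsto\xi'$ on $L_c\fa$ has finite-dimensional kernel and cokernel, and it is continuously invertible up to operators of finite rank. Hence $\xi\mapsto(\xi',\nu_*\xi)$ is a split embedding on a closed subspace of finite codimension. It follows that $I$ is closed and complemented.

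By \eqref{eq:partial}, the image of $\partial$ lies in the closed subspace
\[
Y:=\{(\phi,\kappa)\in V_c\mid\kappa'=\nu_*\phi\}.
\]
The projection $(\phi,\kappa)\mapsto\phi$ has finite-dimensional kernel on $Y$, and it maps $I$ onto a subspace of finite codimension in $L_c\fa$. So $Y/I$ is finite-dimensional. The closure of $\partial(L_cA)/I$ in $Y/I$ is a closed subgroup. Its identity component is a linear subspace, and the quotient by this subspace is discrete. The preimage of the identity component is $Z_c$. This proves all claims except invariance, which follows from the equivariance of $\partial$.

(b) By tameness, each loop in $A$ is the product of a constant $a\in A^{G_0}$, an element of $\exp L\fa$, and some $\gamma_\lambda$. We have $\partial a=0$. Since $G_0$ fixes the discrete group $\Lambda$, we also have $\partial\gamma_\lambda=(\lambda,0)$. So $\partial(LA)=I+\Lambda$. The map $(\phi,\kappa)\mapsto\int_0^1\phi$ vanishes on $I$ and is the identity on $\Lambda$. Hence $I+\Lambda$ is closed and $Z_c=I$. The group $R_c$ consists of the loops with $\lambda=0$.
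\end{proof}

The definitions of $Z_c$ and $R_c$ only involve the complex $\mathcal K_{E_c}$, so they are compatible with isomorphisms of $G$-bundles. The spaces $W_c$ therefore define a sheaf $\mathcal W$ over $\M_G$, which is a quotient of the band in Proposition~\ref{prop:conn}(a). The groups $R_c$ define an invariant system $\mathcal R\subset\pi_2\M_\Gamma$. Extension of the band gives a factorization
\[
\M^\nabla_\Gamma\to\mathcal X_\Gamma\to\M_\Gamma,
\]
in which the second map is a fine relative gerbe with band $\mathcal W$. For each representative $c$ we choose a lift $\mathcal Q_c\in\M^\nabla_\Gamma(\mathrm{pt})$ of $E_c$, with $\mathcal Q_1$ trivial.

\begin{proposition}\label{prop:loop}
We have $\pi_2\mathcal X_\Gamma=\mathcal R$. The sheaf $\pi_1(\mathcal X_\Gamma,\mathcal Q_c)$ is represented by a Fr\'echet Lie group $L_c\Gamma$, and
\[
\tau_{\le1}\mathcal X_\Gamma\simeq\coprod_c\B L_c\Gamma.
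\]
The group $L_c\Gamma$ is an extension of $L_cG$ by an abelian Lie group $N_c$, with identity component $W_c/\Pi_c$ and group of components $\pi_0(A)/(c-1)\pi_0(A)$.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:MGamma} and \ref{prop:conn}(a), the long exact sequence at $\mathcal Q_c$ is
\begin{equation}\label{eq:les}
0\to\pi_2\mathcal X_\Gamma\to\ul{L_cA}\stackrel{\pm\partial}{\longrightarrow}\ul{W_c}\to\pi_1\mathcal X_\Gamma\to\pi_1\M_\Gamma\to1.
\end{equation}
By Lemma~\ref{lem:Z}(a), the kernel of $\partial$ in \eqref{eq:les} is $\ul{R_c}$. Its cokernel is represented by the Lie group $W_c/\Pi_c$, which belongs to $\mathsf S$. Proposition~\ref{prop:MGamma} and Lemma~\ref{lem:rep} now show that $\pi_1\M_\Gamma$, $\pi_1\mathcal X_\Gamma$ and the kernel $\ul{N_c}$ of $\pi_1\mathcal X_\Gamma\to\ul{L_cG}$ are representable. They also give the description of $N_c$.

Comparing \eqref{eq:les} with the corresponding sequence for $\M^\nabla_\Gamma$, and using Proposition~\ref{prop:conn}(b), we find
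\begin{equation}\label{eq:Nc}
\ul{N_c}=R^1p_*\mathcal K_{E_c}\,\big/\,\text{image of }\ul{Z_c}.
\end{equation}
In particular, $N_c$ is abelian. Finally, the map $\mathcal X_\Gamma\to\M_G$ is bijective on $\pi_0$. So every object is locally isomorphic to one of the $\mathcal Q_c$, and this determines the 1-truncation.
\end{proof}

\begin{definition}
The Lie groupoid $L\Gamma:=\coprod_c\mathcal BL_c\Gamma$ is the \emph{loop groupoid} of $\Gamma$.
\end{definition}

By Lemma~\ref{lem:xmod} and Proposition~\ref{prop:loop}, the loop groupoid is independent of all choices up to equivalence.

\subsection{The Transgression Map}

By Lemma~\ref{lem:fine} and Proposition~\ref{prop:loop} we have, for each $S$ in $\mathsf S$, a natural map
\begin{equation}\label{eq:int}
\textstyle\int\colon\ \hz\M_\Gamma(S)\stackrel{\cong}{\longleftarrow}\hz\mathcal X_\Gamma(S)\longrightarrow\h^0(S,L\Gamma).
\end{equation}
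Concretely, one chooses a connective structure on a gerbe over $S\times S^1$. One then forms the bundle of classes of isomorphisms between $\mathcal Q_c$ and the restrictions to the circles.

\begin{definition}
The \emph{transgression} of a $\Gamma$-gerbe $\mathcal P$ over $M$ is $\mathscr T(\mathcal P):=\int\ev^*\mathcal P\in\h^0(LM,L\Gamma)$.
\end{definition}

A homomorphism of Lie 2-groups acts covariantly on $A$ and on $G$, but not on $\Hom(\fg,\fa)$. To obtain covariance, we describe the target of $\mathscr T$ without connective structures. Put $\mathcal F_\Gamma:=\M_\Gamma/\mathcal R$.

\begin{proposition}\label{prop:F}
There is a natural bijection $\h^0(S,L\Gamma)\cong\hz\mathcal F_\Gamma(S)$. It identifies \eqref{eq:int} with the map induced by the projection $\M_\Gamma\to\mathcal F_\Gamma$.
\end{proposition}
\begin{proof}
As $\pi_2\mathcal X_\Gamma=\mathcal R$, the map $\mathcal X_\Gamma\to\M_\Gamma$ descends to a map $\tau_{\le1}\mathcal X_\Gamma=\mathcal X_\Gamma/\mathcal R\to\mathcal F_\Gamma$. This map is bijective on $\pi_0$ and surjective on $\pi_1$, and its source has trivial $\pi_2$. So its fibres $F$ are gerbes. They satisfy an exact sequence
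\[
0\to\pi_2\M_\Gamma/\mathcal R\to\pi_1F\to\pi_1\mathcal X_\Gamma\to\pi_1\M_\Gamma\to1.
\]
By \eqref{eq:les} and the five lemma, the natural map $\mathcal W\to\pi_1F$ is an isomorphism. So we have a fine relative gerbe, and Lemma~\ref{lem:fine} applies.
\end{proof}

\begin{theorem}\label{th:trans}
The groups $L_c\Gamma$ and the map $\mathscr T$ have the properties (i)--(iv) of Theorem~\ref{thA}.
\end{theorem}
\begin{proof}
(i) The map \eqref{eq:int} is natural in $S$, and it lies over $\hz\M_G(S)$. The evaluation map is natural in $M$.

(iii) Let $\Gamma$ be tame. By Lemma~\ref{lem:Z}(b) and \eqref{eq:Nc} we have $\ul{N_1}=R^1p_*\mathcal K$. Dropping the second component in \eqref{eq:partial} gives a surjection from $\mathcal K$ onto the complex $\mathcal K^0=[\ul A\to\ul\fa]$, with differential $\alpha\mapsto\alpha'\alpha^{-1}$. We have $R^0p_*\mathcal K^0=\ul A$. The sheaf $R^1p_*\mathcal K^0$ classifies families of $A$-bundles with connection over the circle, and holonomy identifies it with $\ul A$. The long exact sequence becomes
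\[
\ul A\stackrel{\nu}{\longrightarrow}\ul{L\Hom(\fg,\fa)}\to\ul{N_1}\to\ul A\to0.
\]
By tameness, $\nu(A)$ is a finite-dimensional linear subspace. So the kernel of $N_1\to A$ is the Fr\'echet space $L\Hom(\fg,\fa)/\nu(A)$. Its sheaf of smooth maps is acyclic, which gives the bijection on $\h^1_{cl}$. If $\nu=0$, then $\mathcal K$ is a direct sum, and $N_1=A\times L\Hom(\fg,\fa)$.

Now let $\mathcal G$ be a $\mathcal BA$-gerbe over $M$. Lift $\ev^*\mathcal G$ to a $\mathcal K$-gerbe; this is possible because $\mathcal V$ is acyclic. The lift induces a connective structure on $\ev^*i_*\mathcal G$. So $\mathscr T(i_*\mathcal G)$ is the extension of the $N_1$-bundle formed by the classes of trivializations of this $\mathcal K$-gerbe over the circles. The associated $\mathcal K^0$-gerbe is $\ev^*\mathcal G$ with an ordinary connective structure along the circles. Its classes of trivializations form the $A$-bundle $\tau(\mathcal G)$, by the definition of $\tau$ \cite[Section 6.2]{Bry93}.

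(ii) For $\Gamma=\mathcal BA$ we have $\mathcal K=\mathcal K^0$, and the claim is a special case of (iii). For $\Gamma=G_{dis}$ we have $\mathcal X_\Gamma=\M_G$.

(iv) A weak homomorphism $f\colon\Gamma\to\tilde\Gamma$ induces a map $\M_\Gamma\to\M_{\tilde\Gamma}$, compatibly with composition. It also induces Lie group homomorphisms $f_0\colon G\to\tilde G$ and $f_1\colon A\to\tilde A$, with $f_1$ equivariant along $f_0$. On $\pi_2$ the induced map is $f_1\colon L_cA\to L_{f_0(c)}\tilde A$. Suppose that this sends $R_c$ into $\tilde R_{f_0(c)}$ for all $c$. Then we obtain a map $\mathcal F_\Gamma\to\mathcal F_{\tilde\Gamma}$. By Proposition~\ref{prop:F} it induces a map $\h^0(LM,L\Gamma)\to\h^0(LM,L\tilde\Gamma)$, which is functorial in $f$ and commutes with transgression.

It remains to check the supposition. If both 2-groups are locally central, then $\partial\alpha=(\alpha'\alpha^{-1},0)$ on both sides. The continuous linear map $L_c\fa\to L_{f_0(c)}\tilde\fa$ intertwines the two maps $\partial$, and so it sends $Z_c$ into $\tilde Z_{f_0(c)}$. If both are tame and $G$ is connected, we only need to consider $c=1$, where Lemma~\ref{lem:Z}(b) applies.
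\end{proof}

\section{Reduction to Central Extensions}\label{sec:central}

In this section $G$ acts trivially on $A$. As $A_0$ is open and divisible, we can choose a splitting $A=A_0\times A_1$ with $A_1$ discrete. The stack $\B\Gamma$ is the homotopy fibre of its Postnikov invariant $\B G\to K(\ul A,3)$. The Bockstein of the $A_0$-component and the $A_1$-component are classes
\[
\ell\in\HH^4(BG,\Lambda)\qquad\text{and}\qquad\epsilon\in\HH^3(BG,A_1).
\]
A $G$-bundle $E$ lifts to $\Gamma$ if and only if $\ell(E)=0$ and $\epsilon(E)=0$. The \emph{level} of $\Gamma$ is the image $\ell_\fa\in\HH^4(BG,\fa)$ of $\ell$. A change of splitting alters $\ell$ by the Bockstein of a class with locally constant coefficients in $A_0$, and so it does not affect $\ell_\fa$.

\begin{definition}\label{def:central}
A \emph{central transgression} for $\Gamma$ consists of central extensions of Fr\'echet Lie groups
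\[
1\to A\stackrel{j}{\to}\mathcal L_c\to L_cG\to1
\]
and of maps $\mathscr S\colon\h^1(M,\Gamma)\to\h^0(LM,\coprod_c\mathcal B\mathcal L_c)$ for all $M$, such that:
\begin{enumerate}[({T}1)]
\item $\mathscr S$ is natural in $M$;
\item $\mathscr S(\mathcal P)$ lifts the looping of the $G$-bundle underlying $\mathcal P$;
\item $\mathscr S(i_*\mathcal G)=j_*\tau(\mathcal G)$ for all $\mathcal BA$-gerbes $\mathcal G$.
\end{enumerate}
\end{definition}

The map of Nikolaus and Waldorf has these properties \cite[Section 5.3]{NW13b}. Theorem~\ref{thB} is the combination of Theorems~\ref{th:suff} and \ref{th:nec} below.

\subsection{Existence of Central Transgressions}

This direction needs no assumption on $\pi_0(G)$.

\begin{theorem}\label{th:suff}
If $\ell_\fa$ is a Chern--Weil class, then $\Gamma$ has a central transgression $\mathscr S$. Moreover, there is a natural bijection $\h^0(S,L\Gamma)\cong\h^0(S,\coprod_c\mathcal B\mathcal L_c)$ that carries $\mathscr T$ to $\mathscr S$.
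\end{theorem}
\begin{proof}
The stack $\M_\Gamma$ is the fibre of a map from $\M_G$ to the stack $S\mapsto K(\ul A,3)(S\times S^1)$. The latter has homotopy sheaves $\pi_3=\ul{LA}$ and $\pi_2=A_1$. The Bockstein and integration over $S^1$ map it to $K(\Lambda,3)\times K(A_1,2)$. This map is an isomorphism on $\pi_2$. On $\pi_3$ it is the winding number $LA\to\Lambda$, which is surjective with kernel $A\cdot\exp L\fa$. By Lemma~\ref{lem:Z}(b), this kernel is $R_c$ for every $c$. Hence
\[
\mathcal F_\Gamma\simeq\fib\big((\kappa_0,\kappa_1)\colon\M_G\to K(\Lambda,3)\times K(A_1,2)\big),\qquad
\kappa_0=\int_{S^1}e^*\ell,\quad\kappa_1=\int_{S^1}e^*\epsilon,
\]
where $e\colon\M_G\times S^1\to\B G$ is the evaluation.

We claim that $\kappa_0$ maps to zero in $\HH^3(\M_G,\ul\fa)$. By \cite{BSS}, a Chern--Weil class of degree four is represented, in the de Rham complex of the nerve of $G$, by a 3-form on $G$ and a 2-form on $G\times G$. Thus $\ell_\fa$ lifts to the hypercohomology $\mathbb H^4(\B G,\Omega^{\ge2}\otimes\fa)$. Integration of forms over the circle is a chain map that lowers the form degree by one and induces $\int_{S^1}$ on cohomology. So the real image of $\kappa_0$ lifts to $\mathbb H^3(\M_G,\Omega^{\ge1}\otimes\fa)$. The map to $\HH^3(\M_G,\ul\fa)$ is the projection to form degree zero, and the claim follows.

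By the exponential sequence, $\kappa_0$ is the Bockstein of a class $\tilde\kappa_0\in\HH^2(\M_G,\ul{A_0})$. Put
\[
\tilde\kappa:=(\tilde\kappa_0,\kappa_1)\colon\M_G\to K(\ul A,2).
\]
Over $\B L_cG$, the fibre of $\tilde\kappa$ is the classifying stack of a central extension of $\ul{L_cG}$ by $\ul A$. By Lemma~\ref{lem:rep} this extension is a Lie group $\mathcal L_c$; compare \cite[Proposition 1.6]{Bry00}. The fibre of $K(\ul A,2)\to K(\Lambda,3)\times K(A_1,2)$ is $K(\ul\fa,2)$. Therefore
\[
\coprod_c\B\mathcal L_c=\fib(\tilde\kappa)\to\mathcal F_\Gamma
\]
is a relative gerbe with band $\ul\fa$. Lemma~\ref{lem:fine} and Proposition~\ref{prop:F} give the bijection, and we use it to define $\mathscr S$.

Properties (T1) and (T2) are inherited from $\mathscr T$. On the fibres over the trivial $G$-bundle, the construction is the integration map
\[
\HH^2(S\times S^1,\ul A)\to\HH^2(S,\Lambda)\times\HH^1(S,A_1)\cong\HH^1(S,\ul A).
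\]
For $S=LM$, its composite with $\ev^*$ is $\tau$ \cite[Chapter 6]{Bry93}, up to signs that we absorb into $j$. This is (T3).
\end{proof}

\subsection{The Obstruction}

\begin{theorem}\label{th:nec}
If $G$ has finitely many components and $\Gamma$ has a central transgression, then $\ell_\fa$ is a Chern--Weil class.
\end{theorem}

We fix a central transgression and put $\mathcal L:=\mathcal L_1/A_1$. This is a central extension of $LG$ by $A_0$. The proof consists of three lemmata.

Let $\mathcal E$ be the component of the constant loops in the free loop space of $BG$. Let $N$ be a closed oriented 3-manifold. Up to homotopy, a map $N\to\mathcal E$ is a $G$-bundle $E$ over $N\times S^1$ that is trivial on each circle. Equivalently, it is a principal $LG$-bundle $\check E$ over $N$. Let $o(\check E)\in\HH^3(N,\Lambda)$ be the obstruction to lifting $\check E$ to $\mathcal L$. The elements
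\[
k(E):=\langle\ell(E),[N\times S^1]\rangle\qquad\text{and}\qquad m(E):=\langle o(\check E),[N]\rangle
\]
of $\Lambda$ are bordism invariants. Oriented bordism agrees with integral homology in degree three, so we obtain homomorphisms $k,m\colon\HH_3(\mathcal E)\to\Lambda$.

\begin{lemma}\label{lem:psi}
There is a linear map $\psi\colon\fa\to\fa$ with $k=\psi\circ m$.
\end{lemma}
\begin{proof}
Choose a finite connected covering $G'\to G_0$ with $\pi_1(G')$ torsion-free. The space $BG'$ is simply connected and has $\pi_3=0$. By the Hurewicz theorem, $\HH_2(BG')$ is free and $\HH_3(BG')=0$. Hence $\HH^3(BG',A_1)=0$. So, for bundles induced from $G'$, the class $\ell$ is the only obstruction to a lift to $\Gamma$.

The homotopy fibre of $LBG'\to\mathcal E$ has finitely many components, each with finite homotopy groups. So this map is surjective in rational homology. Let $J\subset\HH_3(\mathcal E)$ be the image of $\HH_3(LBG')$. Each $y\in J$ is represented by a bundle $E$ over $N\times S^1$ that is induced from $G'$, with $N$ connected. For open $O\subset N$, let $\sigma\colon O\to L(O\times S^1)$ be the tautological family of circles.

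\emph{Step 1: if $y\in J$ and $k(y)=0$, then $m(y)=0$.} In this case $\ell(E)=0$, so $E$ lifts to a $\Gamma$-gerbe $\mathcal P$ over $N\times S^1$. By (T2), $\sigma^*\mathscr S(\mathcal P)$ is a lift of $\check E$.

\emph{Step 2: if $y\in J$, then $k(y)$ lies in the image of $m$.} Let $O_2\subset N$ be an open ball, and let $O_1$ be the complement of its centre in $N$. Then $O_{12}:=O_1\cap O_2\simeq S^2$. Since $\HH^4(O_1\times S^1,\Lambda)=0$, the bundle $E$ has a lift $\mathcal P$ over $O_1\times S^1$. Over $O_2\times S^1$ we trivialize $E$ and take the trivial lift. On the intersection the two lifts differ by a $\mathcal BA$-gerbe $\mathcal G$, so that $\mathcal P\cong i_*\mathcal G$ there. Up to sign, the obstruction class of $E$ is the Mayer--Vietoris coboundary of $[\mathcal G]$. Hence the $A_0$-component of $\mathcal G$ has Dixmier--Douady number $\pm k(y)$ on $S^2\times S^1$.

Consider the $\mathcal L$-bundle over $O_1$ induced by $\sigma^*\mathscr S(\mathcal P)$. By (T1) and (T3), its restriction to $O_{12}$ is induced from an $A_0$-bundle $Q$ with Chern number $\pm k(y)$ on $S^2$. This trivializes the underlying $LG$-bundle over $O_{12}$. So that bundle extends, trivially over $O_2$, to an $LG$-bundle $F$ over $N$. The bundle $F$ has lifts to $\mathcal L$ over $O_1$ and over $O_2$, and they differ by $Q$. Thus $o(F)$ is, up to sign, the Mayer--Vietoris coboundary of the Chern class of $Q$. It follows that $m(F)=\pm k(y)$.

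Now tensor with $\Q$. Step 1 gives $\ker k\subset\ker m$, and Step 2 gives $\operatorname{rank}k\le\operatorname{rank}m$. Both ranks are finite, so the kernels are equal. Hence $k$ factors through $m$ by an endomorphism of $\Lambda\otimes\Q$. We extend it to a linear endomorphism of $\fa$.
\end{proof}

Let $T$ be a maximal torus of a maximal compact subgroup of $G_0$. We regard $\pi_1(T)$ as a lattice in the Lie algebra $\ft$ of $T$. Each $\lambda\in\pi_1(T)$ gives a loop $\gamma_\lambda(x)=\exp(x\lambda)$. For $X\in\ft$, considered as a constant loop, we define
\[
\chi(\lambda,X):=\Ad_{\tilde\gamma_\lambda}\tilde X-\tilde X\in\fa,
\]
where tildes denote arbitrary lifts to $\mathcal L$ and to its Lie algebra. The restriction of $\ell$ to $BT$ is a homogeneous quadratic polynomial $q$ on $\ft$. Let $\beta(X,Y)=q(X+Y)-q(X)-q(Y)$ be its polar form.

\begin{lemma}\label{lem:chi}
After possibly changing the sign of $\psi$, we have $\beta(\lambda,X)=\psi(\chi(\lambda,X))$ for all $\lambda\in\pi_1(T)$ and $X\in\ft$.
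\end{lemma}
\begin{proof}
By linearity we may assume that $X=\mu\in\pi_1(T)$. Take $N=S^1\times S^2$. The product of the covering $\R\to S^1$ and the Hopf bundle is a $(\Z\times\U)$-bundle over $N$. Let $\check E$ be its extension along the homomorphism $\Z\times\U\to LG$ that sends $1\in\Z$ to $\gamma_\lambda$ and $e^{2\pi ix}$ to the constant loop $\exp(x\mu)$.

The bundle $E$ over $S^1\times S^2\times S^1$ is induced from a $T$-bundle with Chern class $\pm\lambda\,v_1v_2\pm\mu\,w$. Here $v_1,v_2,w$ are the generators of the two circles and of the sphere. Hence $k(E)=\pm\beta(\lambda,\mu)$.

The pullback of $\mathcal L$ to $\U$ splits, because $A_0$ is connected. A splitting gives a lift of $\check E$ over $[0,1]\times S^2$. Conjugation by $\tilde\gamma_\lambda$ multiplies the splitting by the homomorphism $\U\to A_0$ that corresponds to $\chi(\lambda,\mu)\in\Lambda$. When the two ends are glued, the lifts therefore differ by an $A_0$-bundle with Chern class $\pm\chi(\lambda,\mu)w$. By the Mayer--Vietoris sequence, $m(E)=\pm\chi(\lambda,\mu)$. All signs are independent of $\lambda$ and $\mu$, so Lemma~\ref{lem:psi} gives the claim.
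\end{proof}

The last lemma holds for every central extension of $LG$.

\begin{lemma}\label{lem:lie}
There is a $\fg$-invariant symmetric bilinear form $b\colon\fg\times\fg\to\fa$ such that $\chi(\lambda,X)=b(\lambda,X)$ for all $\lambda\in\pi_1(T)$ and $X\in\ft\cap[\fg,\fg]$.
\end{lemma}
\begin{proof}
We complexify and put $z=e^{2\pi ix}$. For $\xi,\eta\in L\fg_\C$, let $[\![\xi,\eta]\!]$ be the bracket of lifts to the central extension. It does not depend on the lifts. For $n\in\Z$ and $U,V\in\fg_\C$ we define
\[
w_n(U,V):=[\![Uz^n,Vz^{-n}]\!]-[\![U,V]\!]\in\fa_\C.
\]
Subtract the Jacobi identity for $Z,U,V$ from the one for $Zz^r,Uz^n,Vz^{-n-r}$. This gives
\begin{equation}\label{eq:jac}
w_r(Z,[U,V])=w_{n+r}([Z,U],V)+w_n(U,[Z,V]).
\end{equation}
For $r=0$, the identity says that each $w_n$ is an invariant bilinear form. Using this invariance, \eqref{eq:jac} becomes
\[
w_r([Z,U],V)=w_{n+r}([Z,U],V)-w_n([Z,U],V).
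\]
Hence $w_n(U,V)=n\,w_1(U,V)$ whenever $U\in[\fg,\fg]_\C$.

Put $b:=(w_1-w_{-1})/4\pi i$. This form is invariant. It is symmetric because $w_{-1}(U,V)=-w_1(V,U)$, and it is real on $\fg$ because $w_{-1}=\overline{w_1}$ there. We have
\begin{equation}\label{eq:wn}
w_n(U,V)=2\pi in\,b(U,V)\qquad\text{if $U\in[\fg,\fg]_\C$ or $n=0$.}
\end{equation}

Now decompose $\fg_\C=\bigoplus_{n\in\Z}\fg_n$, where $\mathrm{ad}\,\lambda$ acts on $\fg_n$ by $2\pi in$. Then $\Ad_{\gamma_\lambda}U=Uz^n$ for $U\in\fg_n$, and $\fg_n\subset[\fg,\fg]_\C$ for $n\ne0$. An element $X\in\ft\cap[\fg,\fg]$ commutes with $\lambda$. So it is a sum $\sum_a[U_a,V_a]$ with $U_a\in\fg_{n_a}$ and $V_a\in\fg_{-n_a}$. We use the lift $\tilde X=\sum_a[\![U_a,V_a]\!]$ and obtain from \eqref{eq:wn}
\[
\chi(\lambda,X)=\sum_aw_{n_a}(U_a,V_a)=\sum_ab([\lambda,U_a],V_a)=b(\lambda,X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
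By Lemmas~\ref{lem:chi} and \ref{lem:lie}, the symmetric form $\beta-\psi\circ b$ on $\ft$ vanishes if one argument lies in $\ft\cap[\fg,\fg]$. It is therefore the restriction of a symmetric form on $\fg/[\fg,\fg]$, and any such form is $\fg$-invariant. So $\beta$ extends to a $G_0$-invariant symmetric form on $\fg$. The restriction $\HH^4(BG_0,\fa)\to\HH^4(BT,\fa)$ is injective. Hence $\ell_\fa|_{BG_0}$ is the Chern--Weil class of a multiple of this extension.

The class $\ell_\fa|_{BG_0}$ is invariant under the finite group $\pi_0(G)$. By averaging, we may assume that the form is $G$-invariant. Since $\HH^4(BG,\fa)\to\HH^4(BG_0,\fa)$ is injective, its Chern--Weil class on $BG$ is $\ell_\fa$.
\end{proof}

\section{Applications and Counterexamples}\label{sec:ex}

\begin{example}[No central transgression]\label{ex:sl2}
Let $\zeta$ generate the kernel of the universal covering $\widetilde{\mathrm{SL}}_2(\R)\to\SL$. Consider the crossed module
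\[
t\colon\Z\times\U\to\U\times\widetilde{\mathrm{SL}}_2(\R),\qquad t(n,a)=(1,\zeta^n),\qquad(w,g)\triangleright(n,a)=(n,w^na).
\]
It has $G=\U\times\SL$ and $A=\U$, with trivial action. Let $(w_{ij},g_{ij})$ be a $G$-cocycle, and choose lifts with $\tilde g_{ij}\tilde g_{jk}=\zeta^{n_{ijk}}\tilde g_{ik}$. The elements $(n_{ijk},1)$ satisfy the cocycle condition of a $\Gamma$-gerbe up to the factor $w_{ij}^{\pm n_{jkl}}$. Thus $\ell$ is, up to sign, the product of the first Chern class and the Euler class.

It follows that $\beta$ pairs the two summands of $\ft=\mathfrak u(1)\oplus\mathfrak{so}(2)$ non-trivially. But these summands are orthogonal for every invariant form on $\fg$, because $\mathfrak u(1)$ is central and $\mathfrak{sl}_2(\R)$ is perfect. By Theorem~\ref{thB}, no central extension of $LG$ receives a transgression. Theorem~\ref{thA} provides one for an extension of $LG$ by $\U\times L\fg^*$.
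\end{example}

\begin{example}[A central transgression without an adjustment]
Let $D$ be the product of the simply connected three-dimensional Heisenberg group with $\R$, and let $H=\R\times\U$. Let $t$ map the first factor of $H$ onto the centre of the Heisenberg group and be trivial on the second. Put $(g,y)\triangleright(r,a)=(r,e^{iyr}a)$. Then $G=\R^3$ and $A=\U$. The level vanishes, so a central transgression exists.

The class of the Lie algebra crossed module in $\HH^3(\fg,\fa)$ is a non-zero multiple of the volume form. By \cite{LW}, an adjustment can only exist if this class is represented by $b([X,Y],Z)$ for an invariant symmetric form $b$. As $\fg$ is abelian, there is no adjustment.
\end{example}

\begin{example}[Covariance is not given by homomorphisms]
Let $\Gamma_T$ be the restriction of Example~\ref{ex:sl2} to the torus $T=\U\times\mathrm{SO}(2)$. Its group of objects is $D_T=\U\times\R$, and we have a homomorphism $(D_T)_{dis}\to\Gamma_T$. Both 2-groups have central transgressions. Let $\mathcal L$ be the extension of $LT$ in any central transgression for $\Gamma_T$.

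By Lemma~\ref{lem:chi}, we have $\chi(\lambda,\mu)\ne0$ for the generators $\lambda$ of $\pi_1(\U)$ and $\mu$ of $\pi_1(\mathrm{SO}(2))$. But $\gamma_\lambda$ and the constant loops $\exp(x\mu)$ come from the abelian group $LD_T$. So $LD_T\to LT$ has no lift to a homomorphism $LD_T\to\mathcal L$. For compact groups such homomorphisms always exist \cite[Section 5.1]{NW13b}. This is why the covariance in Theorem~\ref{thA} is a statement about cohomology sets.
\end{example}

\begin{example}[Tameness is needed in Theorem~\ref{thA}(iii)]
Let $D=G=\U$ act on $H=A=\Z\times\U$ by $w\triangleright(n,a)=(n,w^na)$, and let $t$ be trivial. On $M=S^2\times S^1$, let $n_{ijk}$ represent a generator of $\HH^2(M,\Z)$, and let $w\colon M\to\U$ be the second projection. The $\mathcal BA$-gerbes with cocycles $(n_{ijk},1)$ and $(n_{ijk},w^{n_{ijk}})$ become isomorphic as $\Gamma$-gerbes, by means of $w$.

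Over the family of circles $S^2\subset LM$, their abelian transgressions are the trivial bundle and a bundle of Chern number $\pm1$. Let $\mathcal L$ be any extension of $L\U$ by a group $N$ as in (iii). Then $\pi_1(A)=\pi_1(N)\to\pi_1(\mathcal L)$ is injective, since $\pi_2(L\U)=0$. So the two bundles remain non-isomorphic as $\mathcal L$-bundles, and (iii) cannot hold for any map with values in $\mathcal L$-bundles.
\end{example}

\begin{example}[Disconnected and non-central 2-groups]
For Jandl gerbes, $D=G=\Z/2$ acts on $H=A=\U$ by inversion. We get $L_1\Gamma=\U\rtimes\Z/2=\mathrm O(2)$. For $c\ne1$, differentiation is bijective on antiperiodic functions. Hence $N_c$ is trivial and $L_c\Gamma=\Z/2$.

Finally, let $H$ be a connected finite-dimensional Lie group whose inner automorphisms form a closed subgroup of $\mathrm{Aut}(H)$. The crossed module $H\to\mathrm{Aut}(H)$ is smoothly separable, with $A$ the centre of $H$ and $G=\mathrm{Out}(H)$. In general $G$ is neither compact nor connected, and it acts non-trivially on $A$. Theorem~\ref{thA} gives a transgression for all of the corresponding non-abelian $H$-gerbes.
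\end{example}

\end{document}
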